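# High crossings and high peaks of Gaussian fields under Berman's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the number of upcrossings of a stationary Gaussian process whenever the level and the expected count both tend to infinity. The hypotheses are those of the classical Poisson limit theorem. The centred count behaves like its first two Wiener chaoses plus an independent Gaussian variable whose variance is the expected count. This gives a necessary and sufficient spectral condition for the central limit theorem, and an explicit transition to non-Gaussian limits. The same decomposition holds for high local maxima of smooth fields on $\mathbb R^d$. For $d\ge2$, every smooth isotropic field satisfying Berman's condition obeys the central limit theorem in this whole range.

## 1. Introduction

Let $X$ be a centred stationary Gaussian field on $\mathbb R^d$ with covariance $r$ and spectral measure $\nu$, normalised by $r(0)=1$ and $-\nabla^2r(0)=I$. Let $D=TD_0$, where $D_0$ is a fixed parallelepiped of volume one ($D_0=[0,1]$ if $d=1$). We study two counts.

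- **(U)** Here $d=1$, the paths are $C^1$, and Geman's condition $\int_0^1(t+r'(t))t^{-2}dt<\infty$ holds. $N$ is the number of upcrossings of $u$ in $D$.
- **(M)** Here $d\ge1$ and the paths are $C^\infty$. $N$ is the number of local maxima above $u$ in $D$.

Write $\lambda=\mathbb EN=\mu T^d$. In case (U), $\mu=e^{-u^2/2}/2\pi$. Call a sequence of pairs $(T,u)$ **admissible** if $u\to\infty$ and $\lambda\to\infty$. Limits are taken along such sequences. Throughout, $Z$ is a standard normal variable independent of $X$, and "the CLT holds" means $(N-\lambda)/\sqrt{\operatorname{Var}N}\Rightarrow Z$.

### Previous results

If $u\to\infty$ and $\lambda$ converges, then $N$ has a Poisson limit under Berman's condition $r(t)\log|t|\to0$. For (U) this goes back to Volkonskii and Rozanov [VR]; see [AW, Theorem 10.1]. For (M) see [BH]. At a fixed level, limit theorems are proved in [Cu, Sl, KL, AGLS].

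Dalmao, León, Mordecki and Mourareau [DLMM] asked whether the CLT holds between these two regimes. They proved it when $X$ is strongly mixing at rate $t^{-m}$, $r$ has a sixth-order expansion at zero, and $\lambda$ grows like $T^\tau$ with $m\tau>4$. Under Berman's and Geman's conditions alone, they obtained it along some unspecified sequence.

For maxima, Beliaev and Hegde [BH] recently proved a quantitative Poisson approximation, and hence a CLT, for the planar Bargmann–Fock field. They left open general integrable covariances and the random plane wave.

There are related results, under restrictions on the covariance or the level, for lattice models [TK, Pi] and sojourn times [Be, Ph]. A competition between independent noise and long memory also appears in [KS], for models with built-in conditional independence.

### New results

Our only assumption on dependence is:

**(B)** For every $\varepsilon>0$, the set $\{t:|r(t)|>\delta\}$ has volume at most $e^{\varepsilon/\delta}$ for all small $\delta$.

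This follows from Berman's condition, and also from $r\in L^q$ for any $q<\infty$. It allows singular spectral measures. We assume (B) in all the statements below. Let $J_q$ denote projection onto the $q$-th Wiener chaos.

**Theorem 1.** *In cases (U) and (M), put $\sigma^2=\lambda+\operatorname{Var}J_1N+\operatorname{Var}J_2N$. Along every admissible sequence, $\operatorname{Var}N\sim\sigma^2$ and*
$$d_2\left(\frac{N-\lambda}{\sigma},\ \frac{\sqrt\lambda\,Z+J_1N+J_2N}{\sigma}\right)\to0,$$
*where $d_2$ is the quadratic Wasserstein distance between the laws. In case (U), $J_1N$ and $J_2N$ differ by $o(1)$ in $L^2$ from*
$$L=\mu u\int_0^TX\,dt,\qquad Q=\frac\mu2\int_0^T\big[(u^2-1)(X^2-1)+X'^2-1\big]dt .$$

**Corollary 2.** *In both cases, $(N-\lambda)/\sqrt\lambda\Rightarrow Z$ if and only if $\operatorname{Var}N\sim\lambda$. This holds along every admissible sequence if $r$ and its derivatives are integrable, up to order two in case (U) and order four in case (M).*

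The number of all crossings differs from $2N$ by at most one, so this contains the CLT of [DLMM]. The next two theorems answer their question in general.

**Theorem 3.** *In case (U), the CLT holds along an admissible sequence if and only if*
$$\lambda\,\sup_{\omega\in\mathbb R}\int_{|x-\omega|\le1/T}(u^2+x^2)\,\nu(dx)=o(\sigma).\tag{1}$$
*In particular, it holds along every admissible sequence if $r''\in L^2$ and either $r\in L^2$ or $r\ge0$.*

For $0<\alpha<1/2$, let $A$ be the centred stationary Gaussian process with covariance $(1+t^2)^{-\alpha/2}$. Then $T^{\alpha-1}\int_0^T(A^2-1)dt$ converges in law to a Rosenblatt variable, which has positive third cumulant [DM, Ta]. Let $\mathcal R_1,\mathcal R_2$ be copies of it, independent of each other and of $Z$.

**Theorem 4.** *In case (U), let $r(t)=(1+t^2)^{-\alpha/2}\cos(t\sqrt{1-\alpha})$, and suppose $\sqrt\lambda\,u^2T^{-\alpha}\to\ell\in[0,\infty]$. Then*
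$$\frac{N-\lambda}{\sqrt\lambda}\Rightarrow Z+\frac\ell4(\mathcal R_1+\mathcal R_2)\quad(\ell<\infty),\qquad \frac{N-\lambda}{\lambda u^2T^{-\alpha}}\Rightarrow\frac{\mathcal R_1+\mathcal R_2}4\quad(\ell=\infty).$$
*So if $\lambda\sim T^\tau$ with $0<\tau<1$, the CLT holds exactly when $\tau<2\alpha$.*

In higher dimensions, isotropy rules out such a transition.

**Theorem 5.** *In case (M), let $d\ge2$ and let $X$ be isotropic. Then the CLT holds along every admissible sequence. For the random plane wave ($d=2$, $\nu$ uniform on a circle), $\operatorname{Var}N\sim\lambda$ if and only if $u^5e^{-u^2/2}\log T\to0$.*

Theorem 1 fails if Berman's condition is weakened to $r(t)\log|t|=O(1)$; see Section 7. We do not obtain rates of convergence or total variation bounds.

**Method.** We remove the first two chaoses and replace the count by a smooth functional at scale $1/u$. Its moments are computed by a Taylor expansion in one Ornstein–Uhlenbeck parameter per isolated point. The resulting graphs are bounded by the ordering argument of Breuer and Major [BM]. The independence in Theorem 1 comes from the principle that noise-sensitive and noise-stable variables decorrelate [BKS]. For standard facts on Wiener chaos see [NP].

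## 2. Preliminaries

Constants $c,C>0$ do not depend on $T$ or $u$, and $u$ is large. Let $\gamma$ be standard Gaussian measure, $\varphi$ its one-dimensional density, and $p=\mathbb P(X(0)>u)\sim\varphi(u)/u$. Since $r$ is Lipschitz, (B) implies $r(t)\to0$. Hence
$$1-|r(t)|\ge c\min(|t|,1)^2.\tag{2}$$

We use the weighted Kac–Rice formula [AW, Theorems 6.2–6.4]. Let $V$ be a $C^1$ Gaussian map from an open subset of $\mathbb R^n$ to $\mathbb R^n$, with nondegenerate one-point laws and almost surely no degenerate zero. Then
$$\mathbb E\sum_{V(t)=0}\Xi(t)=\int\mathbb E\big[|\det V'(t)|\,\Xi(t)\mid V(t)=0\big]\,p_{V(t)}(0)\,dt .$$
Our weights $\Xi$ reduce to bounded continuous ones by monotone convergence. We apply the formula to $X-u$, to $\nabla X$, and to their two-point versions. Degenerate zeros are absent by [AW, Propositions 1.20 and 6.5].

### Near and far pairs

In case (U) put $\xi=(X,X')$. In case (M), the matrix $\nabla^2X(t)+X(t)I$ is independent of $(X(t),\nabla X(t))$. Write it as $\Lambda Y(t)$, with $Y(t)$ a standard Gaussian vector and $\Lambda$ an injective linear map, and put $\xi=(X,\nabla X,Y)$.

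In both cases $\xi(t)$ is standard Gaussian. We denote its values by $a=(x,y,z)$, omitting $z$ in case (U). Define
$$R(t)=\mathbb E\,\xi(t)\xi(0)^{\top},\qquad S=\operatorname{diag}(u,1,\dots,1),\qquad w(t)=\|SR(t)S\|.$$
The function $w$ is even, and $w\ge u^2|r|$.

**Lemma 6.** *There is $\theta=\theta(u)\to0$ such that $\mathcal E=\{|t|\le1\}\cup\{w>\theta\}$ has volume $e^{o(u^2)}$. In case (M),*
$$w(t)^3\le Cu^6|r(t)|^3+Cu^3\int_{B(t,1)}r^2.\tag{3}$$

*Proof.* By a diagonal argument it suffices to prove the volume bound for fixed $\theta>0$.

In case (U), $r''$ is uniformly continuous and $r\to0$, so $r''\to0$. We have $w\le u^2|r|+2u|r'|+|r''|$, and Taylor's formula gives
$$u|r'(t)|\le u^2|r(t+1/u)-r(t)|+\sup_{[t,t+1]}|r''|.\tag{4}$$
Outside a fixed bounded set, $w(t)>\theta$ therefore forces $|r|>c\theta u^{-2}$ at $t$ or at $t+1/u$. Now apply (B).

In case (M), all derivatives of $r$ are bounded. Comparing $r$ with its Taylor polynomial gives, for $0<h\le1$ and $n>|\alpha|$,
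$$|\partial^\alpha r(t)|\le C_n\big(h^{-|\alpha|-d/2}\|r\|_{L^2(B(t,1))}+h^{n-|\alpha|}\big).$$
Take $n$ large and optimise in $h$ to get $|\partial^\alpha r(t)|^3\le C_\alpha\int_{B(t,1)}r^2$. This proves (3), and shows that all derivatives of $r$ tend to zero.

Let $E=\{|r|>u^{-2}\}$. By (3), $w(t)>\theta$ forces either $|r(t)|>c\theta u^{-2}$ or $|E\cap B(t,1)|\ge c\theta^3u^{-3}$. By Markov's inequality, the second alternative occurs on a set of volume at most $C\theta^{-3}u^3|E|$. Again apply (B). ∎

Call $t,t'$ **near** if $t-t'\in\mathcal E$, and **far** otherwise. Set
$$\bar w=w\,\mathbf 1_{(D-D)\setminus\mathcal E},\qquad W=\mu\int\bar w^3 .$$

### A smooth count

Fix $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, and put $b_j=\int_0^\infty\chi(h)^je^{-h}dh$. Choose a smooth probability density $\beta$ on $\mathbb R^d$, supported so close to zero that
$$\psi(x,y)=\chi(x+|y|^2/2)\,\beta(y)$$
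is supported in $\{x>0\}$. Define $f(a)=\psi(u(x-u),y)$ and the random measure $F(dt)=u^df(\xi(t))\,dt$. Constants may depend on $\psi$. We write $N$ and $F$ both for the random measures and for their masses on $D$.

Let $\det_+A=\det A$ if $A$ is positive definite, and $\det_+A=0$ otherwise. Define $\Pi_F=u^df\gamma$ and
$$\Pi_N(da)=\begin{cases}\varphi(u)\,\delta_u(dx)\,y_+\gamma(dy)&\text{in case (U)},\\ (2\pi)^{-d/2}\,\mathbf 1_{x>u}\det_+(xI-\Lambda z)\,\gamma(dx)\,\delta_0(dy)\,\gamma(dz)&\text{in case (M)}.\end{cases}$$
By Kac–Rice, $\Pi_N$ has mass $\mu$. Direct integration gives, for $A\in\{N,F\}$,
$$\mu\sim(2\pi)^{-d/2}u^dp,\qquad\int e^{|S^{-1}a|^2/6}\,\Pi_A(da)\le C\mu.\tag{5}$$

## 3. Second moments

For $A,A'\in\{N,F\}$, let $\mathcal M(A,A')$ be the expected $A\otimes A'$-mass of the near pairs in $D^2$.

**Lemma 7.** *We have $\mathcal M(N,N)\sim\lambda$, $\ \mathcal M(F,F)=\lambda(b_2+o(1))$ and $\mathcal M(N,F)\ge\lambda(b_1-o(1))$. Also $N\in L^2$.*

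*Proof.* The diagonal contributes $\lambda$ to $\mathcal M(N,N)$. Let $K(t)$ be the second factorial moment density of $N$. By Lemma 6, the claims about $N$ alone follow from
$$\int_{|t|\le1}K=o(\mu),\qquad K(t)\le C\mu e^{-cu^2}\quad(|t|\ge1).\tag{6}$$

*Case (U).* Given $X(0)=X(t)=u$, the two derivatives have opposite means and common variance $v=1-r'^2/(1-r^2)$. Since $y_+y'_+\le(y+y')^2/4$,
$$K(t)\le\frac{v\,e^{-u^2/(1+r)}}{2\pi\sqrt{1-r^2}}\le\frac{\mu v}{\sqrt{1-r^2}}\,e^{-u^2(1-r)/4}.$$
As $1-r^2\le t^2$, we have $v\le2(t+r')/t$ for $t>0$. Now (6) follows from (2), Geman's condition and dominated convergence.

*Case (M).* Since $r\to0$, Wiener's lemma shows that $\nu$ charges no affine hyperplane. Write $t=\rho e$ with $|e|=1$, and put
$$V_t=\left(\nabla X(0),\ \frac{\nabla X(t)-\nabla X(0)}{\min(\rho,1)}\right).$$
A linear relation among the coordinates of $V_t$ would confine $\nu$ to countably many hyperplanes. The same is true of its limit $(\nabla X(0),\nabla^2X(0)e)$ as $\rho\to0$. Since also $\nabla^2r\to0$, the vectors $V_t$ are uniformly nondegenerate.

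Condition on $V_t=0$. The field is then centred, and its $C^3$ norms on unit balls have uniformly bounded moments. For $\rho\le1$, both $|\nabla^2X(0)e|$ and $|\nabla^2X(t)e|$ are at most $C\rho\|X\|_{C^3(B(0,1))}$, so each Hessian determinant gains a factor $\rho$.

The conditional variance of $(X(0)+X(t))/2$ is at most $1-c$. Away from $\rho=0$ this follows from (2). Near $\rho=0$ it holds because the covariance of this variable with $e\cdot(\nabla X(t)-\nabla X(0))/\rho$ tends to $-1$. Hölder's inequality now gives
$$K(t)\le C\min(\rho,1)^{2-d}e^{-(1+c)u^2/2},$$
which proves (6).

*The terms involving $F$.* Let $\zeta(s)=(u(X(s/u)-u),\nabla X(s/u))$. Locally uniformly, the density of $\zeta(0)$ is $(1+o(1))\mu u^{-d}e^{-x-|y|^2/2}$. Since $r\in C^2$, Gaussian regression shows that, given $\zeta(0)=(x,y)$,
$$\zeta(s)\to(x+s\cdot y-|s|^2/2,\ y-s)$$
in probability. This flow preserves $x+|y|^2/2$. Hence
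$$\psi(\zeta(s))\to\chi(x+|y|^2/2)\,\beta(y-s).\tag{7}$$

By (2),
$$\mathbb Ef(\xi(0))f(\xi(t))\le C\,\mathbb P(X(0)+X(t)>2u)\le Cp\,e^{-cu^2\min(|t|,1)^2}.$$
So near pairs at distance greater than one contribute $o(\lambda)$ to $\mathcal M(F,F)$. For the other pairs, substitute $t=s/u$ and use dominated convergence:
$$\frac{\mathcal M(F,F)}\lambda\to\iiint e^{-x-|y|^2/2}\chi(x+|y|^2/2)^2\beta(y)\beta(y-s)\,dx\,dy\,ds=b_2 .$$

For $\mathcal M(N,F)$ use Kac–Rice, (7) and Fatou's lemma. In case (U), the lower limit of $\mathcal M(N,F)/\lambda$ is at least $\int_0^\infty ye^{-y^2/2}\chi(y^2/2)dy=b_1$. In case (M), $u^{-d}\det_+(-\nabla^2X(0))\to1$ in probability given $\zeta(0)=(x,0)$. The lower limit is then at least $\int_0^\infty e^{-x}\chi(x)dx=b_1$. ∎

Let $H_\alpha$ be the Hermite polynomials, and put $h_{A,q}=\sum_{|\alpha|=q}\Pi_A(H_\alpha)H_\alpha/\alpha!$. By (5), the coefficients are $O(\mu u^{\alpha_0})$, where $\alpha_0$ is the order in $x$. We have
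$$J_qA=\int_Dh_{A,q}(\xi(t))\,dt.\tag{8}$$
Indeed, for a polynomial $G$ in the $q$-th chaos, Kac–Rice gives $\mathbb E[AG]=\int_D\int\mathbb E[G\mid\xi(t)=a]\,\Pi_A(da)\,dt$. The conditional expectation equals $\sum_{|\alpha|=q}\mathbb E[GH_\alpha(\xi(t))]H_\alpha(a)/\alpha!$, and (8) follows. In particular,
$$\operatorname{Var}J_qN\le C\lambda\mu u^{2q}\int_{D-D}\|R\|^q\qquad(q=1,2).\tag{9}$$

In case (U), formula (8) reads
$$J_1N=L+\mu\sqrt{\pi/2}\int_0^TX',\qquad J_2N=Q+\mu u\sqrt{\pi/2}\int_0^TXX'.$$
The extra terms are boundary terms of $L^2$ norm $O(\mu u)=o(1)$. This proves the last assertion of Theorem 1.

Put $A^\sharp=A-\mathbb EA-J_1A-J_2A$.

**Lemma 8.** *For $A,A'\in\{N,F\}$, we have $\mathbb E[A^\sharp A'^\sharp]=\mathcal M(A,A')+o(\lambda)+O(\lambda W)$.*

*Proof.* By (8),
$$\mathbb E[A^\sharp A'^\sharp]=\mathbb E[AA']-\iint_{D^2}(c_0+c_1+c_2),\qquad c_q(t,t')=\mathbb E\,h_{A,q}(\xi(t))h_{A',q}(\xi(t')).$$
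Over near pairs, the integral is $O(\lambda\mu u^4|\mathcal E|)=o(\lambda)$.

Fix a far pair. Write $R=R(t-t')$, $w=w(t-t')$ and $\bar R=\begin{pmatrix}0&R\\R^\top&0\end{pmatrix}$. At $v=(a,a')$, the centred Gaussian law with covariance $I+s\bar R$ has density
$$k_s(v)=\det(I+s\bar R)^{-1/2}\exp\Big(-\frac12\sum_{j\ge1}(-s)^jv^\top\bar R^jv\Big)$$
relative to $\gamma\otimes\gamma$. Put $\Phi(s)=\iint k_s\,d\Pi_A\,d\Pi_{A'}$. By Kac–Rice, $\Phi(1)$ is the density of $\mathbb E(A\otimes A')$ at $(t,t')$. By Mehler's expansion, the Taylor coefficients of $\Phi$ at zero are the $c_q$.

Since $\|S^{-1}\|\le1$, we have $|v^\top\bar R^jv|\le w^j(|S^{-1}a|^2+|S^{-1}a'|^2)$. By (5), $\Phi$ is therefore holomorphic and bounded by $C\mu^2$ for complex $|s|\le1/(4w)$. Cauchy's estimate gives
$$|\Phi(1)-c_0-c_1-c_2|\le C\mu^2w^3.$$
Integrating over far pairs finishes the proof. ∎

Let $\varepsilon_\chi=1-2b_1+b_2=\int_0^\infty(1-\chi)^2e^{-h}dh$, which can be made arbitrarily small. Lemmas 7 and 8 give
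$$\mathbb E(N^\sharp)^2=\lambda(1+o(1)+O(W)),\qquad\mathbb E(F^\sharp)^2=\lambda(b_2+o(1)+O(W)),\tag{10}$$
$$\mathbb E(N^\sharp-F^\sharp)^2\le\lambda(\varepsilon_\chi+o(1)+O(W)).\tag{11}$$

## 4. The second chaos controls the error

Fix $c_*>0$ such that $|\widehat{\mathbf 1_D}(\omega)|\ge T^d/2$ for $|\omega|\le c_*/T$. Put
$$q_T=(\nu\otimes\nu)\{|\omega-\omega'|\le c_*/T\}.$$
For any fixed $C_1$ there is a Schwartz function $\Theta\ge\mathbf 1_{B(0,C_1)}$ with $\widehat\Theta$ supported in $B(0,c_*)$. Integrating $r(t)^2\Theta(t/T)$ gives
$$\int_{|t|\le C_1T}r^2\le CT^dq_T.\tag{12}$$
In particular, $q_T\ge cT^{-d}$.

**Lemma 9.** *In both cases, $\lambda W=o(\sigma^2)$. In case (M),*
$$\operatorname{Var}J_2N\ge c\lambda^2u^4q_T.\tag{13}$$

*Proof. Case (U).* Write $Q_T$ for $Q$. Then
$$\operatorname{Var}Q_T=\frac{\mu^2}2\int_{-T}^T(T-|t|)\big[(u^2-1)^2r^2+2(u^2-1)r'^2+r''^2\big]dt .$$
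The bracket is at least $cw^2$. By stationarity,
$$4\operatorname{Var}Q_T\ge\operatorname{Var}Q_{2T}\ge c\lambda\mu\int_{-T}^Tw^2.$$
Hence $\lambda W\le C\theta\operatorname{Var}Q=o(\sigma^2)$.

*Case (M).* By (3) and (12), $\lambda W\le C(\theta+1/u)\lambda^2u^4q_T$. It remains to prove (13).

The Fourier multiplier taking $X$ to $\xi$ is $e(\omega)=(1,i\omega,z(\omega))$. Here $z$ is a real quadratic polynomial with $\Lambda z(\omega)=I-\omega\omega^\top$ for $\nu$-almost every $\omega$. Let
$$M=\int(aa^\top-I)\,\Pi_N(da),\qquad m(\omega,\omega')=e(\omega)^\top M\,\overline{e(\omega')}.$$
Then $\|M\|\le C\mu u^2$, and (8) gives
$$\operatorname{Var}J_2N=\frac12\iint|m(\omega,\omega')|^2\,|\widehat{\mathbf 1_D}(\omega-\omega')|^2\,\nu(d\omega)\nu(d\omega').$$

We bound $m(\omega,\omega)$ from below. Put $e_0=(1,0,z(\omega))$ and $A=-\nabla^2X(0)$. A Gaussian shift gives
$$\Psi(s):=\int e^{s\,a\cdot e_0-s^2|e_0|^2/2}\,\Pi_N(da)=(2\pi)^{-d/2}\,\mathbb E\big[\mathbf 1_{X(0)+s>u}\,{\det}_+(A+s\omega\omega^\top)\big].$$
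Since $\Pi_N$ is supported on $\{y=0\}$, we have $m(\omega,\omega)=\Psi''(0)-\mu|\omega|^2$.

A rank-one perturbation of a positive definite matrix is positive definite exactly when its determinant is positive. So for all real $s$,
$${\det}_+(A+s\omega\omega^\top)\ge\mathbf 1_{A>0}\big(\det A+s\,\omega^\top\operatorname{adj}(A)\,\omega\big),$$
with equality at $s=0$. For $x>0$ define
$$\Delta(x)=\mathbb E\,{\det}_+(xI-\Lambda Y),\qquad G(x)=\mathbb E\big[\mathbf 1_{xI-\Lambda Y>0}\operatorname{adj}(xI-\Lambda Y)\big].$$
The determinant is a nonzero polynomial in $Y$, so $G$ is continuous and $\Delta'=\operatorname{tr}G$. Also $x^{-d}\Delta(x)\to1$ and $x^{1-d}G(x)\to I$ as $x\to\infty$. We obtain
$$\Psi(s)\ge(2\pi)^{-d/2}\int_{u-s}^\infty\varphi(x)\big[\Delta(x)+s\,\omega^\top G(x)\omega\big]dx,$$
with equality at $s=0$. Comparing second-order expansions at zero gives
$$\Psi''(0)\ge(2\pi)^{-d/2}\varphi(u)\big[u\Delta(u)-\Delta'(u)+2\omega^\top G(u)\omega\big]\ge(1-o(1))\,\mu\,(u^2+2|\omega|^2),$$
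uniformly in $\omega$. Thus $m(\omega,\omega)\ge\mu u^2/2$ for $\nu$-almost every $\omega$.

If $|\omega|\le T^{1/4}$ and $|\omega-\omega'|\le c_*/T$, then
$$|m(\omega,\omega')-m(\omega,\omega)|\le C\mu u^2(1+|\omega|)^3/T=o(\mu u^2).$$
Finally, $\nu$ has all moments, so $\nu\{|\omega|>T^{1/4}\}=o(T^{-d})=o(q_T)$. This proves (13). ∎

## 5. A central limit theorem for the high chaoses

Let $X^1=X$ and $X^2=\frac12X+\frac{\sqrt3}2\widetilde X$, where $\widetilde X$ is an independent copy of $X$. In this section and the next, these superscripts label the two fields.

**Proposition 10.** *If $W\to0$, then $\lambda^{-1/2}(F^\sharp(X^1),F^\sharp(X^2))$ converges in law to a pair of independent centred normal variables of variance $b_2$.*

*Proof.* We show that all mixed moments converge. Let $f=\sum f_q$ be the Hermite expansion of $f$, and put $g=f-f_0-f_1-f_2$. Then $F^\sharp=u^d\int_Dg(\xi(t))dt$, and
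$$|\partial^\alpha f(a)|\le C_\alpha u^{\alpha_0}\mathbf 1_{x>u},\qquad|\partial^\alpha g(a)|\le C_\alpha u^{\alpha_0}\big(\mathbf 1_{x>u}+pu^2(1+|a|^2)\big).\tag{14}$$
Fix $k$ and labels $j_1,\dots,j_k\in\{1,2\}$. Let $\xi_v$ be the vector $\xi(t_v)$ formed from $X^{j_v}$. The corresponding mixed moment is
$$u^{dk}\int_{D^k}\mathbb E\prod_{v=1}^kg(\xi_v)\,dt_1\cdots dt_k.\tag{15}$$

Join $v$ and $v'$ when $t_v$ and $t_{v'}$ are near, and call the connected components **clusters**. Let $\mathcal I$ be the set of isolated vertices. Put $g_v=f$ for $v\in\mathcal I$, and $g_v=g$ otherwise.

For a cluster $\mathcal C$, set $\delta_{\mathcal C}=1$ if it contains both labels. Otherwise let $\delta_{\mathcal C}$ be the smaller of $1$ and the diameter of $\{t_v:v\in\mathcal C\}$. By (2), there is $c'\in(0,1/4]$ with the following property: every cluster of size at least two contains two vertices such that the average of their $x$-coordinates has variance at most $1-c'\delta_{\mathcal C}^2$.

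Put $\kappa_{\mathcal C}=\exp(-c'u^2\delta_{\mathcal C}^2/2)$. Integrating over connected configurations of $n\ge2$ points gives
$$u^{dn}\int p\,\kappa_{\mathcal C}\le Cu^{dn}pT^d\big(u^{-d(n-1)}+|\mathcal E|^{n-1}e^{-c'u^2/2}\big)\le C\lambda.\tag{16}$$
If both labels occur, the first term is absent and the integral is $o(\lambda)$.

**Step 1: a product bound.** Let $(\eta_v)$ be jointly Gaussian, with the same law as $(\xi_v)$ within each cluster. Suppose that $x$-coordinates in different clusters have covariances at most $u^{-2}$ in absolute value. We claim that, for any fixed multi-indices $\alpha^v$,
$$\mathbb E\prod_v|\partial^{\alpha^v}g_v(\eta_v)|\le Cu^{\sum_v\alpha_0^v}\prod_{\mathcal C}p\,\kappa_{\mathcal C}.\tag{17}$$

First let $G_1,\dots,G_n$ be centred and jointly Gaussian, with $\operatorname{Var}G_i\le v_i\in[1/2,1]$ and cross-covariances at most $u^{-2}$ in absolute value. Then
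$$\mathbb P(G_i>u\text{ for all }i)\le C\prod_ip\,e^{-u^2(1-v_i)/2}.\tag{18}$$
To see this, add independent noise to make the variances equal to $v_i$, at the cost of a factor $2^n$. The covariance matrix is then $\operatorname{diag}(v_i)+O(u^{-2})$. So the density is at most $C\prod_i\exp(-(1-Cu^{-2})x_i^2/2v_i)$. Integrate, and use $1/v_i\ge2-v_i$.

Now take $C_2$ large. By (14) and Cauchy–Schwarz, the event $\max_v|\eta_v|>C_2u$ contributes at most $Cu^{\sum\alpha_0^v}p^{2k}$ to (17), which is small enough.

On the complementary event, divide out the powers of $u$. An isolated vertex contributes at most $C\mathbf 1_{x_v>u}$. A larger cluster, with its two chosen vertices $v,v'$, contributes at most
$$C(\mathbf 1_{x_v>u}+pu^4)(\mathbf 1_{x_{v'}>u}+pu^4).$$
Expand these products. Bound each product of two indicators from one cluster by $\mathbf 1_{(x_v+x_{v'})/2>u}$, and apply (18). Since $pu^8\le C\kappa_{\mathcal C}$, this proves (17).

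**Step 2: isolated vertices.** We use the Gaussian interpolation identity
$$\partial_s\mathbb E\,\Phi(\eta)=\frac12\sum_{i,j}\partial_s\Sigma_{ij}\,\mathbb E\,\partial_i\partial_j\Phi(\eta).$$
It holds for centred Gaussian $\eta$ with smoothly varying, possibly singular covariance $\Sigma$, and for smooth $\Phi$ with derivatives of polynomial growth.

For $v\in\mathcal I$ and $s_v\in[0,1]$, put $\eta_v=s_v\xi_v+\sqrt{1-s_v^2}\,\xi_v'$, where the $\xi_v'$ are new independent standard Gaussian vectors. For the other vertices put $s_v=1$ and $\eta_v=\xi_v$. Let $H(s)=\mathbb E\prod_vg_v(\eta_v)$.

Averaging over $\xi_v'$ replaces $f(\eta_v)$ by $\sum_qs_v^qf_q(\xi_v)$. For small $s_v$ this series converges absolutely in $L^{2k}$, by hypercontractivity. So evaluating at $s_v=1$ and subtracting the quadratic Taylor polynomial at $s_v=0$ replaces $f$ by $g$. Therefore
$$\mathbb E\prod_vg(\xi_v)=\int_{[0,1]^{\mathcal I}}\Big(\prod_{v\in\mathcal I}\frac{(1-s_v)^2}2\Big)\Big(\prod_{v\in\mathcal I}\partial_{s_v}^3\Big)H(s)\,ds.\tag{19}$$

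For $v\ne v'$, the cross-covariance of $\eta_v$ and $\eta_{v'}$ is $s_vs_{v'}R^{vv'}$, where $R^{vv'}$ is $R(t_v-t_{v'})$ or half of it. Each derivative in $s_v$ acts in one of two ways:

- It inserts an operator $s_{v'}\sum_{i,j}R^{vv'}_{ij}\partial_{v,i}\partial_{v',j}$ for some $v'\ne v$. We record this as an edge $vv'$.
- It removes a factor $s_v$ belonging to an edge created earlier from its other end.

The three derivatives in $s_v$ thus correspond to three distinct edges at $v$. Every edge joins a far pair, and its coefficients together with the powers of $u$ in (17) are bounded by $C\bar w(t_v-t_{v'})$. Hence
$$\Big|\mathbb E\prod_vg(\xi_v)\Big|\le C\Big(\prod_{\mathcal C}p\,\kappa_{\mathcal C}\Big)\sum_\Gamma\prod_{vv'\in\Gamma}\bar w(t_v-t_{v'}).\tag{20}$$
The sum is over finitely many loopless multigraphs in which every edge meets $\mathcal I$ and every $v\in\mathcal I$ has degree $n_v\ge3$.

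Fix $\Gamma$ and the partition into clusters. Order $\mathcal I$ by nondecreasing degree, and put the other vertices last. Let $k_v$ be the number of edges from $v$ to later vertices. Integrate the isolated variables in this order, each with its factor $u^dp\le C\mu$. Since $\bar w\le1$, Hölder's inequality gives
$$\mu\int_D\prod_{i=1}^{k_v}\bar w(t-t_i')\,dt\le\lambda^{1-k_v/n_v}\Big(\mu\int\bar w^{n_v}\Big)^{k_v/n_v}\le\lambda\,(W/\lambda)^{k_v/n_v},$$
uniformly in $t_i'\in D$.

An edge inside $\mathcal I$ contributes $1/\min(n_v,n_{v'})\ge\frac12(1/n_v+1/n_{v'})$ to $\sum_{v\in\mathcal I}k_v/n_v$. An edge leaving $\mathcal I$ at $v$ contributes $1/n_v$. So this sum is at least $|\mathcal I|/2$.

Suppose there are $l$ clusters of size at least two. By (16), the partition contributes at most
$$C(\lambda W)^{|\mathcal I|/2}\lambda^l$$
to (15). Since $|\mathcal I|+2l\le k$, $W\to0$ and $\lambda\to\infty$, this is $o(\lambda^{k/2})$ unless every cluster is a pair.

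**Step 3: pairs.** Suppose every cluster is a pair. Multiply the covariances between different clusters by $s\in[0,1]$. Interpolation and (17) give
$$\Big|\mathbb E\prod_vg(\xi_v)-\prod_{\mathcal C}\mathbb E\prod_{v\in\mathcal C}g(\xi_v)\Big|\le C\theta\prod_{\mathcal C}p\,\kappa_{\mathcal C}.$$
By (16), this error contributes $o(\lambda^{k/2})$.

In the factorised integral we may drop the requirement that different pairs be far apart. A violation confines one point to a set of volume at most $k|\mathcal E|=o(T^d)$, which replaces the factor $T^d$ in (16).

Each pair then contributes the integral of $u^{2d}\,\mathbb E\,g(\xi_v)g(\xi_{v'})$ over near pairs. If the labels differ, this is $o(\lambda)$ by (16) and (17). If they agree, it is $\mathbb E(F^\sharp)^2+o(\lambda)$ by Step 2 with $k=2$, and this equals $\lambda(b_2+o(1))$ by (10).

Summing over pairings gives Wick's formula for the asserted Gaussian limit. ∎

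## 6. Proofs of Theorem 1 and Corollary 2

By (10) and Lemma 9, $\mathbb E(N^\sharp)^2=\lambda+o(\sigma^2)$. Orthogonality gives $\operatorname{Var}N\sim\sigma^2$.

Put $G=(J_1N+J_2N)/\sigma$. Each moment of $G$ is bounded, by hypercontractivity. It suffices to treat subsequences along which $G\Rightarrow G_\infty$ and $\sqrt\lambda/\sigma\to\varsigma\in[0,1]$. If $\varsigma=0$, both variables in Theorem 1 differ from $G$ by $o(1)$ in $L^2$, and we are done.

Suppose $\varsigma>0$. Then $W\to0$ by Lemma 9. Put $V_j=N^\sharp(X^j)/\sqrt\lambda$. Apply Proposition 10 and (11), and then let $\varepsilon_\chi\to0$, so that $b_2\to1$. This shows that $(V_1,V_2)$ converges in law to a pair of independent standard normal variables.

Let $h_1,h_2$ be bounded smooth functions with bounded derivatives. By Mehler's formula,
$$\sum_{q\ge1}2^{-q}\|J_qh_1(V_1)\|_2^2=\operatorname{Cov}(h_1(V_1),h_1(V_2))\to0.$$
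So $\|J_qh_1(V_1)\|_2\to0$ for each fixed $q\ge1$. On the other hand, the chain rule for the Malliavin derivative gives
$$\sum_{q\ge1}q\,\|J_qh_2(G)\|_2^2\le2\|h_2'\|_\infty^2.$$
Splitting the chaos expansion at order $n$ gives $|\operatorname{Cov}(h_1(V_1),h_2(G))|\le o(1)+Cn^{-1/2}$ for every $n$. So this covariance tends to zero. Taking sines and cosines, we conclude that $(V_1,G)\Rightarrow(Z,G_\infty)$ with independent components.

Both variables in Theorem 1 therefore converge in law to $\varsigma Z+G_\infty$. This limit has second moment one, and the second moments of both variables tend to one. So both converge in $d_2$, which proves Theorem 1. ∎

For Corollary 2, suppose first that $\operatorname{Var}N\sim\lambda$. Then $\varsigma=1$ and $G\to0$, so $(N-\lambda)/\sqrt\lambda\Rightarrow Z$. Conversely, this convergence implies $(N-\lambda)/\sigma\Rightarrow\varsigma Z$ along the subsequences above. Every such limit has variance one, so $\varsigma=1$. The last assertion follows from (9) and $\mu u^4\to0$. ∎

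## 7. Gaussian and non-Gaussian limits

Diagonalise the second chaos to write
$$\sqrt\lambda Z+J_1N+J_2N=\sum_i\big[a_i(Z_i^2-1)+l_iZ_i\big],$$
with independent standard normal $Z_i$. Let $a_*=\max_i|a_i|$. The fourth cumulant is $48\sum_i(a_i^4+a_i^2l_i^2)\ge48a_*^4$. For $n\ge3$, the $n$-th cumulant is $O(a_*^{n-2}\sigma^2)$. Since all normalised moments are bounded, Theorem 1 yields
$$\text{the CLT holds}\iff a_*=o(\sigma).\tag{21}$$

We need two standard estimates for a finite measure $\rho$ on $\mathbb R^d$:
$$\sup_{\|g\|_{L^2(\rho)}\le1}\int_D\Big|\int e^{it\cdot\omega}g\,d\rho\Big|^2dt\asymp T^d\sup_\omega\rho(B(\omega,1/T)),\tag{22}$$
$$\rho(B(\omega,K/T))\le C_KT^{-d}\int_{|t|\le T}|\widehat\rho(t)|\,dt.\tag{23}$$
For the upper bound in (22), majorise $\mathbf 1_D$ by $\Theta(t/T)$ and apply Schur's test. For the lower bound, take $g$ to be the normalised indicator of a ball of radius $c/T$. Estimate (23) follows by integrating against a Fejér kernel.

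Since $T^{-d}\le\mu$, Lemma 6 also gives
$$\bar r_T:=T^{-d}\int_{|t|\le T}|r|\le C\theta u^{-2}+\mu|\mathcal E|=o(u^{-2}).\tag{24}$$

### Proof of Theorem 3

Up to $o(1)$, $a_*$ is the largest eigenvalue of $Q$. That eigenvalue is the supremum of
$$\frac\mu2\int_0^T\big[(u^2-1)|h|^2+|h'|^2\big]dt$$
over $h(t)=\int e^{it\omega}g\,d\nu$ with $\|g\|_{L^2(\nu)}\le1$. Both terms are nonnegative. Applying (22) to $\nu$ and to $\omega^2\nu$ shows that the supremum is comparable to the left side of (1). Now use (21).

By (23), the left side of (1) is at most $C\mu\int_{-T}^T(u^2|r|+|r''|)$. Each square-integrable term contributes $O(\mu u^2\sqrt T)=o(\sqrt\lambda)$. If $r\ge0$, the doubling argument in Lemma 9 gives $\operatorname{Var}L\ge c\lambda^2u^2\bar r_T$. By (24), the term containing $r$ is then
$$\lambda u^2\bar r_T\le C\sigma u\sqrt{\bar r_T}=o(\sigma).\qquad∎$$

### Proof of Theorem 4

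Put $\omega_0=\sqrt{1-\alpha}$. Represent $X(t)=A_1(t)\cos\omega_0t+A_2(t)\sin\omega_0t$, where $A_1,A_2$ are independent copies of $A$. Then
$$X(t)^2-1=\tfrac12(A_1(t)^2-1)+\tfrac12(A_2(t)^2-1)+E(t),$$
where $E$ is centred with covariance $(1+t^2)^{-\alpha}\cos2\omega_0t$.

By Dirichlet's test, this covariance and $r$ both have bounded primitives. So $\int_0^TE$ and $\int_0^TX$ have variance $O(T)$. Also $\int_0^T(X'^2-1)$ has $L^2$ norm $O(T^{1-\alpha})$. Consequently
$$\frac L{\sqrt\lambda}\to0\ \text{ in }L^2,\qquad\frac Q{\lambda u^2T^{-\alpha}}\Rightarrow\frac{\mathcal R_1+\mathcal R_2}4,\qquad\sigma\asymp\sqrt\lambda+\lambda u^2T^{-\alpha}.$$
Theorem 1 gives both limits. When $\ell>0$ they have positive third cumulant, so they are not Gaussian. ∎

### Proof of Theorem 5

Isotropy is used here in the spirit of [MN], which treats fixed functionals. By (22) and $\|M\|\le C\mu u^2$,
$$a_*\le C\lambda u^2\sup_\omega\int_{B(\omega,1/T)}(1+|x|^4)\,\nu(dx).$$
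If $|\omega|\ge1$, rotation invariance bounds the integral by $CT^{1-d}\le CT^{-d/2}$. These centres contribute $O(u^2\sqrt{\lambda\mu})=o(\sigma)$.

By a covering argument, it remains to show that $\lambda u^2n_T=o(\sigma)$, where $n_T=\nu(B(\omega_T,c_*/2T))$ and $\omega_T$ is any sequence. After passing to a subsequence there are two cases.

*Case 1: $T|\omega_T|\to\infty$.* The number of disjoint rotated copies of the ball tends to infinity. Hence $n_T^2=o(q_T)$, and (13) gives the claim.

*Case 2: $T|\omega_T|$ is bounded.* Then $n_T\le n_T':=\nu(B(0,K/T))$ for a fixed $K$. By (23) and (24), $u^2n_T'\to0$. Let $v=\int a\,\Pi_N(da)$. Its first coordinate is at least $\mu u$, and the others are $O(\mu)$. So (8) gives
$$\operatorname{Var}J_1N=\int|v\cdot e(\omega)|^2|\widehat{\mathbf 1_D}(\omega)|^2d\nu\ge c\lambda^2u^2\int_{B(0,K/T)}|\widehat{\mathbf 1_{D_0}}(T\omega)|^2d\nu .$$
The zeros of $\widehat{\mathbf 1_{D_0}}$ lie on countably many hyperplanes missing the origin. Since $d\ge2$, the spherical means of $|\widehat{\mathbf 1_{D_0}}|^2$ are bounded below for radii in $[0,K]$. Thus $\sigma^2\ge c\lambda^2u^2n_T'$, and
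$$\lambda u^2n_T\le C\sigma u\sqrt{n_T'}=o(\sigma).$$
The CLT follows from (21).

For the random plane wave, $\|R(t)\|\le C(1+|t|)^{-1/2}$ and $\int_{|t|\le T}r^2\asymp\log T$. So (9), (12) and (13) give $\operatorname{Var}J_2N\asymp\lambda\mu u^4\log T$. On the support of $\nu$ we have $|\widehat{\mathbf 1_D}|\le CT$, so $\operatorname{Var}J_1N=O(\lambda\mu u^2)=o(\lambda)$. Since $\mu\asymp ue^{-u^2/2}$, the last assertion follows. ∎

### Sharpness of Berman's condition

The threshold is the one found for extremes by Mittal and Ylvisaker [MY]. In case (U), take
$$r(t)=\big(1+\tfrac12\log(1+t^2)\big)^{-1},\qquad u^2=\log T.$$
This is a covariance, being a completely monotone function of $t^2$, and $r(t)\log|t|\to1$. Formula (8) still holds, since its proof used (B) only through $r\to0$.

Uniformly for $Tu^{-7}\le|t|\le T$, we have $u^2r\to1$ and $r''\to0$, and $ur'\to0$ by (4). At these lags the covariance of $h_{N,q}(\xi(\cdot))$ is $\mu^2(1/q!+o(1))$. For $q\le3$, the smaller lags contribute $O(\lambda^2/u)$ to the variance. Hence $\operatorname{Var}J_qN\sim\lambda^2/q!$ for $q=1,2,3$. The third chaos is not negligible, so Theorem 1 fails for this process.
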